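\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=30mm,right=20mm,top=25mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title{Parallel hyperplanes in multi-layered heat conductors\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study heat diffusion in $\R^N$ divided by two entire graphs into three layers of constant conductivities, the lowest layer being initially at temperature 1 and the others at temperature 0. We prove that, if the lower interface is a stationary isothermic surface, then the interfaces are parallel hyperplanes. This holds for every $N\ge2$, with no bound on the gradients or curvatures of the graphs and no condition on the thickness of the middle layer. The lower graph need only be continuous. The same conclusion is obtained for a boundary with the constant flow property. We also show that an entire graph bounding a uniformly dense domain is a hyperplane in every dimension.
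\end{abstract}

\section{Introduction}\label{s1}

Let $N\ge2$ and write $x=(y,x_N)\in\R^{N-1}\times\R$. Given continuous functions $f<h$ on $\R^{N-1}$, put
\[
\Omega=\{x: x_N>f(y)\},\qquad D=\{x:x_N>h(y)\},\qquad
\sigma=\begin{cases}\sigma_c&\text{in }D,\\ \sigma_s&\text{in }\Omega\setminus D,\\ \sigma_m&\text{in }\R^N\setminus\Omega,\end{cases}
\]
where $\sigma_c,\sigma_s,\sigma_m$ are positive constants. We assume $\sigma_c\ne\sigma_s$ unless the contrary is stated. Let $\chi$ be the characteristic function of $\R^N\setminus\Omega$. We consider the bounded solution $u$ of the Cauchy problem
\begin{equation}\label{C}
u_t=\dv(\sigma\nabla u)\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\chi,
\end{equation}
or of the initial-boundary value problem
\begin{equation}\label{IB}
u_t=\dv(\sigma\nabla u)\ \text{ in }\Omega\times(0,\infty),\qquad u=1\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=0 .
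\end{equation}

The first two theorems concern the case where $\partial\Omega$ is a stationary isothermic surface.

\begin{theorem}\label{T1}
Let $N\ge2$, $f\in C^0(\R^{N-1})$ and $h\in C^1(\R^{N-1})$. Suppose that the solution of \eqref{C} satisfies
\begin{equation}\label{iso}
u(x,t)=a(t)\quad\text{for all }(x,t)\in\partial\Omega\times(0,\infty)
\end{equation}
for some function $a$. Then $\partial\Omega$ and $\partial D$ are parallel hyperplanes. If $\sigma_s\neq\sigma_m$ or $N\le8$, it suffices that $h$ be continuous.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge2$, $f\in C^0(\R^{N-1})$ and $\sigma_c=\sigma_s$, so that the upper interface is absent. If the solution of \eqref{C} satisfies \eqref{iso}, then $\partial\Omega$ is a hyperplane.
\end{theorem}

When all the conductivities coincide, \eqref{iso} means that $\Omega$ is uniformly dense: for each $r>0$ the volume of $\Omega\cap B_r(x)$ does not depend on $x\in\partial\Omega$ (see \cite{MPS}). Thus Theorem \ref{T2} contains a Bernstein theorem for uniformly dense domains in all dimensions. The helicoid shows that it fails for boundaries which are not graphs \cite{MPS,Ni}.

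The next theorem concerns the constant flow property.

\begin{theorem}\label{T3}
Let $N\ge2$, $f\in C^2(\R^{N-1})$ and $h\in C^0(\R^{N-1})$, and let $\nu$ be the outward unit normal to $\partial\Omega$. Suppose that the solution of \eqref{IB} satisfies
\begin{equation}\label{flow}
\sigma_s\partial_\nu u(x,t)=b(t)\quad\text{for all }(x,t)\in\partial\Omega\times(0,\infty)
\end{equation}
for some function $b$. Then $\partial\Omega$ and $\partial D$ are parallel hyperplanes.
\end{theorem}

Sakaguchi \cite[Theorems 1.1 and 1.3]{S20} obtained the conclusions of Theorems \ref{T1} and \ref{T3} for $f,h\in C^2$ under three further hypotheses:
\begin{itemize}
\item[(a)] $N\le8$, or $\nabla f$ is bounded;
\item[(b)] $\partial\Omega$ is uniformly of class $C^6$;
\item[(c)] $h-f$ attains its infimum, and either attains its supremum or is unbounded.
\end{itemize}
We remove all three. Later, in \cite{S24}, he weakened (b) to uniform $C^2$ regularity in the isothermic case, and proved Theorem \ref{T2} for $f\in C^2$ under (a). For two phases with $\sigma_s\ne\sigma_m$, Cavallina, Sakaguchi and Udagawa \cite{CSU} showed in every dimension that a connected, uniformly $C^6$ interface, not necessarily a graph, is a hyperplane if its temperature is constant in both space and time. For $\sigma_s=\sigma_m$ and $N\ge4$ they obtained only minimality; see also Bisterzo and Savo \cite{BS}. Since there are nonflat entire minimal graphs for $N\ge9$, the main new case is $\sigma_s=\sigma_m$, $N\ge9$.

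Theorems 1.2 and 1.4 of \cite{S20} place the overdetermined condition on a third graph inside the middle layer. For these we obtain a partial improvement.

\begin{corollary}\label{C4}
Theorems 1.2 and 1.4 of \cite{S20} remain true when hypothesis {\rm(c)} is deleted.
\end{corollary}

We do not remove the other hypotheses of those two theorems.

The proofs use two strategies. The first works with the heat equation. Its short-time part is a local version of the barrier arguments of \cite{CMS,CSU}; expansions of the boundary heat flow were also used in \cite{Sav,BS}. It shows that $\partial\Omega$ is minimal, and that it is flat except possibly in problem \eqref{C} with $\sigma_s=\sigma_m$. A large-time argument then settles Theorem \ref{T2}.

The second strategy passes to the wave equation. We show that the echo from $D$ reaches all points of $\partial\Omega$ at the same time. The key observation is that a billiard ray under a graph, once it moves downwards, can never turn upwards. The use of the microlocal Holmgren theorem together with mirror points goes back to the work of Agranovsky and Quinto \cite{AQ} on stationary sets of waves. To locate $D$ from the arrival time we use test functions with a large parameter, in the spirit of Ikehata's enclosure method \cite{Ik}.

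Section \ref{s2} contains preliminaries. Section \ref{s3} carries out the first strategy and Section \ref{s4} the second. Both rely on Section \ref{s5}, which determines $\partial D$. Section \ref{s6} contains the proof of a flux expansion and the statements of the results on the wave equation that we quote.

\section{Preliminaries}\label{s2}

By rescaling time we assume that $\sigma_s=1$. We write $\Sigma=\partial\Omega$ and $\delta(x)=\dist(x,\Sigma)$. Once $\Sigma$ is known to be smooth, $n$ denotes its upward unit normal, so that $n_N>0$. For $k>0$ set
\[
w_k(x)=k^2\int_0^\infty e^{-k^2t}u(x,t)\,dt .
\]
Then $w_k$ is continuous and
\begin{equation}\label{ell}
-\dv(\sigma\nabla w_k)+k^2w_k=k^2\chi,\qquad 0<w_k<1 .
\end{equation}
This holds in $\R^N$ for \eqref{C}, and in $\Omega$, with $w_k=1$ on $\Sigma$, for \eqref{IB}. The maximum principle holds for bounded continuous weak sub- and supersolutions of \eqref{ell} in unbounded domains \cite[Proposition A.3]{S20}. In particular, under \eqref{iso} there are constants $a_k\in(0,1)$ with
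\begin{equation}\label{order}
w_k=a_k\ \text{ on }\Sigma,\qquad w_k\le a_k\ \text{ in }\Omega,\qquad w_k\ge a_k\ \text{ in }\R^N\setminus\Omega .
\end{equation}

For a smooth hypersurface with principal curvatures $\kappa_j$, put $H=\sum\kappa_j$ and $Q=\sum\kappa_j^2$. The following local expansion is proved in Section \ref{s6}.

\begin{lemma}\label{flux}
Let $E$ be an open set which is a smooth domain near $z\in\partial E$, with inward normal $n$ and with curvatures taken with respect to $n$. Suppose that, in a fixed ball centered at $z$, the functions $W_k$ satisfy $\Delta W_k=k^2W_k$ and $0\le W_k\le1$ in $E$, and $W_k=1$ on $\partial E$. Then, as $k\to\infty$,
\[
-\partial_nW_k(z)=k-\frac{H(z)}2-\frac1k\Big(\frac{Q(z)}4-\frac{H(z)^2}8\Big)+O(k^{-2}).
\]
\end{lemma}

The next lemma does not require $\Omega$ to be an epigraph.

\begin{lemma}\label{twophase}
Let $\Omega$ be any open set and let $\sigma$ be measurable and bounded between positive constants. Suppose that, for every $k>0$, $w_k$ satisfies \eqref{ell} in $\R^N$ and equals a constant $a_k$ on $\partial\Omega$. Let $\sigma_1\neq\sigma_2$. Then $Q$ has the same value at all points near which $\partial\Omega$ is a smooth minimal hypersurface separating the conductivity $\sigma_1$ in $\Omega$ from the conductivity $\sigma_2$ outside.
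\end{lemma}

\begin{proof}
The maximum principle gives \eqref{order}. At such a point $z$, apply Lemma \ref{flux} to $w_k/a_k$ with parameter $k/\sqrt{\sigma_1}$, and to $(1-w_k)/(1-a_k)$ with parameter $k/\sqrt{\sigma_2}$. The transmission condition becomes
\[
\sqrt{\sigma_1}\,a_k\Big(1-\frac{\sigma_1Q(z)}{4k^2}+O(k^{-3})\Big)=\sqrt{\sigma_2}\,(1-a_k)\Big(1-\frac{\sigma_2Q(z)}{4k^2}+O(k^{-3})\Big).
\]
Hence
\[
(\sigma_1-\sigma_2)Q(z)=\lim_{k\to\infty}4k^2\Big(\frac{\sqrt{\sigma_1}\,a_k}{\sqrt{\sigma_2}\,(1-a_k)}-1\Big),
\]
and the right-hand side does not depend on $z$.
\end{proof}

Recall that an entire minimal graph is real analytic and area minimizing, and that its area in a ball of radius $r$ is at most $Cr^{N-1}$ (see \cite{G}).

\begin{lemma}\label{Qconst}
An entire minimal graph $\Sigma$ on which $Q$ is constant is a hyperplane.
\end{lemma}

\begin{proof}
By the area bound, the stability inequality $\int_\Sigma Q\varphi^2\le\int_\Sigma|\nabla\varphi|^2$ applies to $\varphi=e^{-\e|x|}$. It gives $Q\le\e^2$ for every $\e>0$.
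\end{proof}

We now introduce the waves used in Sections \ref{s4} and \ref{s5}. For the rest of this section, let $\sigma_m=1$, let $\Sigma$ be smooth, and let $u$ solve \eqref{C}. Let $U$ and $U^0$ be the solutions of
\[
U_{tt}=\dv(\sigma\nabla U),\qquad U^0_{tt}=\Delta U^0\qquad\text{in }\R^N\times\R
\]
with Cauchy data $(\chi,0)$. They are defined by truncating $\chi$ and using the spectral theorem and the finite speed of propagation, which is at most $\max\{1,\sqrt{\sigma_c}\}$. They are even in $t$ and continuous with values in $L^2_{\rm loc}$. Their primitives in $t$ are continuous with values in $H^1_{\rm loc}$. The corresponding local norms grow at most polynomially in $t$. The spectral theorem also gives
\begin{equation}\label{trans}
u(x,s)=\frac1{\sqrt{4\pi s}}\int_\R e^{-t^2/4s}\,U(x,t)\,dt,\qquad w_k=k\int_0^\infty e^{-kt}U\,dt .
\end{equation}
Let $w_k^0$ be obtained from $U^0$ in the same way, and set $V=U-U^0$ and $v_k=w_k-w^0_k$. Then $V$ has zero Cauchy data and
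\begin{equation}\label{Veq}
V_{tt}-\dv(\sigma\nabla V)=(\sigma_c-1)\dv(\chi_D\nabla U^0).
\end{equation}
Since $U^0(x,t)=0$ for $x\in\Omega$ and $|t|<\delta(x)$, the right-hand side is supported in
\begin{equation}\label{source}
\{(x,t):x\in\overline D,\ |t|\ge\delta(x)\}.
\end{equation}
Integrating by parts in \eqref{trans}, we see that, for any bounded open set $O$,
\begin{equation}\label{small}
V=0\ \text{ in }O\times(0,T)\quad\Longrightarrow\quad\|v_k\|_{H^1(O)}\le e^{-k(T-o(1))}\ \text{ as }k\to\infty .
\end{equation}

For a Schwartz function $\varphi$, the identities $\Delta^j\int\varphi U\,dt=\int\varphi^{(2j)}U\,dt$ hold outside $\overline D$. Thus $U$, $U^0$ and $V$ are smooth functions of $x\notin\overline D$ with values in the tempered distributions in $t$. They therefore have traces $U_\Sigma$, $U^0_\Sigma$, $V_\Sigma$ on $\Sigma\times\R$. An even tempered distribution is determined by its action on the functions $e^{-t^2/4s}$: differentiate in $s$ and use the density of the Hermite functions. Hence, by \eqref{trans}, condition \eqref{iso} implies that
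\begin{equation}\label{alpha}
U_\Sigma=\alpha(t),\qquad V_\Sigma=\alpha(t)-U^0_\Sigma
\end{equation}
for a distribution $\alpha$ of $t$ alone. Finally, define the arrival time of the echo by
\[
\tau(x)=\inf\{t\ge0:(x,t)\in\supp V_\Sigma\}\in(0,\infty]\qquad(x\in\Sigma).
\]
It is lower semicontinuous, and it is positive by \eqref{source}.

\section{Proofs of Theorems \ref{T2} and \ref{T3}, and of Theorem \ref{T1} for $\sigma_s\ne\sigma_m$: the 1st strategy}\label{s3}

\begin{proposition}\label{minimal}
Under the assumptions of any of Theorems \ref{T1}--\ref{T3}, $\Sigma$ is an entire minimal graph.
\end{proposition}

\begin{proof}
Write $H_\phi=\dv\big(\nabla\phi/\sqrt{1+|\nabla\phi|^2}\big)$. We claim that there are numbers $L_k$, independent of the point, with the following property. If a smooth function $\phi$ touches $f$ locally at $y_0$, then
\begin{equation}\label{visc}
\begin{aligned}
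\limsup_{k\to\infty}L_k&\le H_\phi(y_0)&&\text{when $\phi$ touches from above},\\
\liminf_{k\to\infty}L_k&\ge H_\phi(y_0)&&\text{when $\phi$ touches from below}.
\end{aligned}
\end{equation}
Let $\phi$ touch from above. Put $z=(y_0,f(y_0))$ and $H=H_\phi(y_0)$, and let $n$ be the upward normal to the graph of $\phi$ at $z$. Take a small ball $B$ centered at $z$ and disjoint from $\overline D$, and put $E_\pm=B\cap\{\pm(x_N-\phi(y))>0\}$. Then $E_+\subset\Omega$ and $E_-\supset B\setminus\overline\Omega$.

Let $W_+$ solve $\Delta W_+=k^2W_+$ in $E_+$ with boundary value 1. Let $W_-$ solve $\sigma_m\Delta W_-=k^2W_-$ in $E_-$ with fixed continuous boundary values in $[0,1]$, equal to 1 near $z$ and to 0 on $\partial B$.

Assume \eqref{iso}. By \eqref{order} and the maximum principle,
\[
w_k\le a_kW_+\ \text{ in }E_+,\qquad 1-w_k\ge(1-a_k)W_-\ \text{ in }B\setminus\overline\Omega .
\]
Consider $\theta=(a_k-w_k)^+-\sigma_m(a_k-w_k)^-$. By \eqref{order}, $\nabla\theta=-\sigma\nabla w_k$ almost everywhere in $B$. Thus $\Delta\theta$ is bounded and $\theta\in C^1(B)$, although $f$ is only continuous. Moreover $\theta(z)=0$ and
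\[
\theta\ge a_k(1-W_+)\ \text{ in }E_+,\qquad \theta\ge-\sigma_m(1-a_k)(1-W_-)\ \text{ in }E_- ,
\]
where on $E_-\cap\overline\Omega$ we used $\theta\ge0$. Differentiating at $z$ in the directions $\pm n$ and using Lemma \ref{flux}, we get
\[
a_k\Big(k-\frac H2+O(k^{-1})\Big)\le\partial_n\theta(z)\le\sigma_m(1-a_k)\Big(\frac k{\sqrt{\sigma_m}}+\frac H2+O(k^{-1})\Big).
\]
This is the first inequality in \eqref{visc}, with
\[
L_k=\frac{2k}{1+\sqrt{\sigma_m}}\Big(\frac{a_k}{\sqrt{\sigma_m}\,(1-a_k)}-1\Big).
\]

Assume instead \eqref{flow}. The boundary gradient estimate gives $|\nabla u|\le C(1+t^{-1/2})$ locally near $\Sigma$, so $-\partial_nw_k$ equals a constant $b_k$ on $\Sigma$. From $w_k\le W_+$ we obtain $b_k\ge k-H/2+O(k^{-1})$. We therefore take $L_k=2(k-b_k)$.

If $\phi$ touches from below, interchange the boundary values used for $W_+$ and $W_-$. All the comparisons are reversed, and \eqref{visc} follows.

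Suitable vertical translates of the functions $\pm R/(1-|y/R|^2)$, defined for $|y|<R$, touch $f$ from above and from below. Their mean curvatures are bounded by $C/R$. Letting $R\to\infty$ in \eqref{visc} gives $L_k\to0$. Hence $H_\phi(y_0)\ge0$ whenever $\phi$ touches $f$ from above, and $H_\phi(y_0)\le0$ whenever it touches from below.

On any ball in $\R^{N-1}$, let $\tilde f$ be the classical solution of the minimal surface equation with the continuous boundary values $f$ \cite[Chapter 16]{GT}. Suppose that $\max(f-\tilde f)>0$. On a slightly smaller closed ball, the linearization of the equation at $\tilde f$ is uniformly elliptic with bounded coefficients. So $\phi=\tilde f-se^{\beta y_1}$ satisfies $H_\phi<0$ there if $\beta$ is large and then $s>0$ is small. For small $s$ the function $f-\phi$ has an interior maximum, which is a contradiction. Thus $f\le\tilde f$, and similarly $f\ge\tilde f$.
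\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{minimal} and Lemma \ref{flux}, $Q(z)=\lim_{k\to\infty}4k(k-b_k)$ for every $z\in\Sigma$. Lemma \ref{Qconst} shows that $\Sigma$ is a hyperplane. Corollary \ref{plane} below completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} when $\sigma_m\ne1$ or $N\le8$]
By Proposition \ref{minimal}, $\Sigma$ is minimal. It is a hyperplane by Lemmas \ref{twophase} and \ref{Qconst} if $\sigma_m\ne1$, and by the Bernstein theorem \cite[Theorem 17.8]{G} if $N\le8$. Then $1-w_k=(1-a_k)e^{-k\delta/\sqrt{\sigma_m}}$ below $\Sigma$. By the transmission condition, $w_k/a_k$ has constant inner normal derivative on $\Sigma$, and Corollary \ref{plane} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
In \cite[Section 3]{S20} it is proved, without using (c), that $\Sigma$ is a hyperplane and that $u$ depends only on $\delta$ and $t$ between $\Sigma$ and the third graph. So Corollary \ref{plane} applies to $w_k$ divided by its value on $\Sigma$.
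\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Again $\Sigma$ is minimal, and Lemmas \ref{twophase} and \ref{Qconst} settle the case $\sigma_m\ne1$. Let $\sigma\equiv1$ and let $K_t$ be the Gaussian kernel. Then
\[
M(x,t):=-\partial_Nu(x,t)=\int_{\R^{N-1}}K_t(x-\xi)\,dy',\qquad \xi=(y',f(y')),
\]
and $M(0,t)\ge ct^{-N/2}$ for $t\ge1$.

Let $x$ range over a bounded set and let $t\to\infty$. For $|\xi|\le t^{2/3}$ we have, uniformly, $K_t(x-\xi)/K_t(\xi)\to1$ and $\partial_tK_t(x-\xi)/K_t(\xi)\to0$. The part $|\xi|>t^{2/3}$ contributes $O(e^{-ct^{1/3}})$ to $M$ and to $M_t$. Therefore
\[
M(x,t)/M(0,t)\to1,\qquad M_t(x,t)/M(0,t)\to0\qquad\text{locally uniformly.}
\]
Set $P_t=(a(t)-u(\cdot,t))/M(0,t)$. Since $u=a(t)$ and $u_t=a'(t)$ on $\Sigma$,
\[
P_t(x)=\int_{f(y)}^{x_N}\frac{M((y,s),t)}{M(0,t)}\,ds,\qquad
\Delta P_t(x)=-\frac{a'(t)}{M(0,t)}+\int_{f(y)}^{x_N}\frac{M_t((y,s),t)}{M(0,t)}\,ds .
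\]
Thus $P_t\to x_N-f(y)$ locally uniformly. Passing to the limit in the sense of distributions, we find that $\Delta f$ is constant. The spatial derivatives of $P_t$ of order $j\geq 1$ are $O(t^{(N-j)/2})$, which tends to 0 for $j>N$. Hence $f$ is a polynomial.

The minimal surface equation reads
\begin{equation}\label{mse}
(1+|\nabla f|^2)\Delta f=\sum_{i,j}f_if_jf_{ij}.
\end{equation}
Let $d$ be the degree of $f$ and let $F$ be its homogeneous part of degree $d$. Suppose that $d\ge3$. The left-hand side of \eqref{mse} has degree at most $2d-2<3d-4$, so $\sum F_iF_jF_{ij}=0$. But at a maximum point $y$ of $|F|$ on the unit sphere we have $\nabla F=dF(y)y$, and there $\sum F_iF_jF_{ij}=d^3(d-1)F(y)^3\ne0$.

So $d\le2$. After a rigid motion, $f=\sum(q_iy_i^2/2+l_iy_i)$ with $q_il_i=0$ for each $i$. At $y=0$, \eqref{mse} gives $\Delta f=0$. It then reduces to $\sum q_i^3y_i^2=0$, and $f$ is affine.
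\end{proof}

\section{Proof of Theorem \ref{T1} for $\sigma_s=\sigma_m$: the 2nd strategy}\label{s4}

In this section $\sigma_m=1$, $h\in C^1$, and \eqref{iso} holds. By Proposition \ref{minimal}, $\Sigma$ is a real analytic minimal graph. We write $\WF$ and $\WF_A$ for the smooth and the analytic wave front sets. The facts (W1)--(W5) are stated in Section \ref{s6}.

We first identify the singularities of the free wave.

\begin{lemma}\label{wf}
In $\{t>0\}$, both $\WF(U^0)$ and $\WF_A(U^0)$ coincide with
\[
\Lambda=\{(z+t\omega,t;-s\omega,s): z\in\Sigma,\ \omega=\pm n(z),\ t>0,\ s\ne0\}.
\]
\end{lemma}

\begin{proof}
Extend $U^0|_{t>0}$ by zero to $t<0$. The wave operator maps this extension to $\chi(x)$ times the derivative of the Dirac mass at $t=0$. The analytic wave front set of this source lies over $t=0$, and its elements with $\xi\ne0$ have $x\in\Sigma$ and $\xi$ parallel to $n(x)$. By (W2), the backward ray from any element of $\WF_A(U^0)$ must meet that set. Hence $\WF_A(U^0)\subset\Lambda$.

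Conversely, $(z,n(z))\in\WF(\chi)$. By (W1) and (W2), one of the covectors $(n(z),\pm1)$ at $(z,0)$ lies in $\WF(U^0)$. Since $U^0$ is real and even in $t$, all four covectors $(\pm n(z),\pm1)$ do. Now (W2) gives $\Lambda\subset\WF(U^0)$.
\end{proof}

The next lemma says that the rays of $\Lambda$ cannot cross $\Sigma$ before the echo arrives.

\begin{lemma}\label{nocross}
Let $T$ be a $1$-Lipschitz function on $\R^N$ with $T\le\tau$ on $\Sigma$. Let $z\in\Sigma$, $\omega_*=\pm n(z)$ and $x_*=z+t_*\omega_*$, where $0<t_*<T(x_*)$. Then $x_*\in\overline\Omega$ if $\omega_*=n(z)$, and $x_*\notin\Omega$ if $\omega_*=-n(z)$.
\end{lemma}

\begin{proof}
Suppose that $\omega_*=n(z)$ and $x_*\notin\overline\Omega$. Regard $U^0$ as a solution of the Dirichlet problem in $X\times\R$, where $X=\R^N\setminus\Omega$. By \eqref{alpha}, its boundary value equals $\alpha(t)$ in $\{0<t<T(x)\}$. In this region, therefore, every element of $\WF(U^0_\Sigma)$ has zero component along $\Sigma$.

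By Lemma \ref{wf}, $(x_*,t_*;-\omega_*,1)\in\WF(U^0)$. Using (W4), follow this singularity backward in time along a generalized ray $x(t)$ in $X$, with velocity $\omega(t)$. The ray has unit speed, so it stays in $\{t<T(x)\}$.

The normal to $\Sigma$ pointing into $X$ is $-n$, and $n_N>0$. So neither reflection nor gliding can increase $\omega_N$ as $t$ increases. Consequently
\begin{equation}\label{up}
\omega_N(t)\ge n_N(z)>0\qquad\text{for }t\le t_* .
\end{equation}
If the ray met $\WF(U^0_\Sigma)$ at a positive time, it would leave $\Sigma$ at that time with velocity $-n$, contrary to \eqref{up}. Thus the ray continues, as a ray of singularities of $U^0$, down to arbitrarily small $t>0$. It remains in the compact ball $\overline{B_{t_*}(x_*)}$.

For small $t>0$, however, Lemma \ref{wf} shows that, within this ball, $U^0$ is smooth near $\Sigma\times\{t\}$ and all its singularities in $X$ have velocities of the form $-n(z')$. This contradicts \eqref{up}.

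Since $U^0$ solves the free wave equation on both sides of $\Sigma$, the case $\omega_*=-n(z)$ is proved in the same way with $X=\overline\Omega$.
\end{proof}

\begin{proposition}\label{tauconst}
The function $\tau$ is constant on $\Sigma$, possibly equal to $+\infty$.
\end{proposition}

\begin{proof}
Suppose that $\tau(x')>\tau(x'')$, where $x'=(y',f(y'))$ and $x''=(y'',f(y''))$. Choose $\e\in(0,1/2)$ with $\tau(x'')+\e|y''-y'|<\tau(x')$. The lower semicontinuous function $\tau(x)+\e|y-y'|$ attains its minimum $c$ over $\Sigma$ at a point $x^0\ne x'$. Put
\[
T(x)=c-\e|y-y'|,\qquad t_0=\tau(x^0)=T(x^0)>0 .
\]
Then $T\le\tau$ on $\Sigma$. So $V_\Sigma=0$ in $\{0<t<T(x)\}$, whereas $(x^0,t_0)\in\supp V_\Sigma$.

Write $n=n(x^0)$, and let $\zeta$ be the part of $\nabla T(x^0)$ tangent to $\Sigma$. Since $\nabla T(x^0)$ is horizontal and has length $\e$, we have
\begin{equation}\label{zeta}
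0<|\zeta|\le\e,\qquad|\zeta_N|=|\nabla T(x^0)\cdot n|\,n_N\le\e\, n_N .
\end{equation}
By (W3), $(x^0,t_0;-\zeta,1)\in\WF_A(V_\Sigma)$. As $\zeta\neq0$, this covector is not in the analytic wave front set of $\alpha(t)$. By \eqref{alpha} it belongs to $\WF_A(U^0_\Sigma)$.

Now (W1) and Lemma \ref{wf} provide $z\in\Sigma$ and $\omega=\pm n(z)$ such that
\[
x^0=z+t_0\omega,\qquad\omega=\zeta+(\omega\cdot n)n,\qquad|\omega\cdot n|\ge\sqrt{1-\e^2}>\e .
\]
By \eqref{zeta}, $\omega_N$ and $\omega\cdot n$ have the same sign. If it is positive, then $\omega=n(z)$, and $z+t\omega\notin\overline\Omega$ for $t$ slightly smaller than $t_0$. If it is negative, then $\omega=-n(z)$, and $z+t\omega\in\Omega$ for such $t$. In both cases $T(z+t\omega)\ge t_0-\e(t_0-t)>t$. This contradicts Lemma \ref{nocross}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}]
By Proposition \ref{tauconst} and Theorem \ref{T5} below,
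\begin{equation}\label{par}
D=\{x\in\Omega:\delta(x)>d\}\quad\text{for some }d\in(0,\infty).
\end{equation}
It remains to show that $\Sigma$ is a hyperplane. The point is that the middle layer now disappears at large scales, leaving two phases with different conductivities.

We use the following facts from \cite{G}. Along a sequence $R_j\to\infty$, the sets $\Omega/R_j$ converge in $L^1_{\rm loc}$ to a nontrivial open cone $E$ which minimizes perimeter. The boundaries converge locally in the Hausdorff distance. The set $\partial E$ is smooth outside a closed set $S$ with $\mathcal H^{N-2}(S)=0$. If $E$ is a half-space, then so is $\Omega$.

By \eqref{par}, the conductivities $\sigma(R_jx)$ converge almost everywhere to $\sigma_c$ in $E$ and to 1 outside $E$. Fix $k>0$. The functions $w_{k/R_j}(R_jx)$ solve \eqref{ell} for the set $\Omega/R_j$ and the conductivity $\sigma(R_jx)$. By the energy and De Giorgi estimates, and by uniqueness, they converge locally uniformly to the solution of \eqref{ell} for $E$ and the limit conductivity. Each of them is constant on $\Sigma/R_j$, so the limit is constant on $\partial E$.

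Since $\sigma_c\ne1$, Lemma \ref{twophase} shows that $Q$ is constant on $\partial E\setminus S$. On a cone $Q$ is homogeneous of degree $-2$, so $Q=0$.

Near each regular point, then, $\partial E$ coincides with a hyperplane $\Pi$ through the origin. Since $\Pi\setminus S$ is connected, $\Pi\subset\partial E$. Two different such hyperplanes would meet in an $(N-2)$-dimensional subset of $S$, which is impossible. Thus $E$ is a half-space, and so is $\Omega$. By \eqref{par}, $\partial D$ is a hyperplane parallel to $\Sigma$.
\end{proof}

\section{An overdetermined problem for the upper interface}\label{s5}

The following theorem takes the place of \cite[Theorem 5.1]{S20}. It uses all values of $k$ instead of one, and needs no hypothesis on $h-f$.

\begin{theorem}\label{T5}
Let $\sigma_m=\sigma_s=1\ne\sigma_c$ and let $\Sigma$ be an entire minimal graph. Assume that $h\in C^1$ or that $\Sigma$ is a hyperplane. If $\tau\equiv\tau_0\in(0,\infty]$ on $\Sigma$, then $\tau_0<\infty$ and
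\[
D=\{x\in\Omega:\delta(x)>\tau_0/2\}.
\]
\end{theorem}

\begin{proof}
Below $\Sigma$, the function $V$ solves the free wave equation with zero Cauchy data, and its boundary value vanishes for $|t|<\tau_0$. After mollifying in $t$, the energy method gives
\begin{equation}\label{below}
V=0\quad\text{in }(\R^N\setminus\overline\Omega)\times(-\tau_0,\tau_0).
\end{equation}
The main task is to show that
\begin{equation}\label{visible}
\delta\ge\tau_0/2\quad\text{on }\overline D .
\end{equation}
Suppose, on the contrary, that $\delta(p_1)<\tau_0/2$ for some $p_1\in\overline D$.

\medskip\noindent
\emph{Step 1: an almost nearest point of $D$.} Put $\gamma=\sigma_c^{-1/2}$ and $\e=\min\{1,\gamma\}/200$. Let $p$ minimize $\delta(x)+\e|x-p_1|$ over $\overline D$, and set $d_0=\delta(p)$. Then $0<d_0<\tau_0/2$ and
\begin{equation}\label{eke}
\delta(x)\ge d_0-\e|x-p|\quad\text{for }x\in\overline D .
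\end{equation}
Let $Z$ be the set of points of $\Sigma$ nearest to $p$. For $z'\in Z$ we have $p=z'+d_0n(z')$, and hence $\delta(p+\xi)\le d_0+n(z')\cdot\xi+|\xi|^2/(2d_0)$. Therefore
\begin{equation}\label{cone}
n(z')\cdot\xi\ge-\e|\xi|-\frac{|\xi|^2}{2d_0}\quad\text{whenever }p+\xi\in\overline D .
\end{equation}
Fix $z\in Z$ and put $m=n(z)$. By \eqref{eke}, the half-open segment $[z,p)$ does not meet $\overline D$; in particular $p\in\partial D$.

We claim that $|n(z')-m|\le4\e$ for all $z'\in Z$. This is obvious if $\Sigma$ is a hyperplane. If $h\in C^1$, let $m'$ be the inward normal to $\partial D$ at $p$. Then \eqref{cone} gives $n(z')\cdot\xi\ge-\e|\xi|$ whenever $\xi\cdot m'\ge0$. Hence $|n(z')-m'|\le2\e$, and the claim follows. This is the only use of the differentiability of $h$.

Put $\Sigma'=\{z'\in\Sigma:|n(z')-m|<1/4\}$, which is a neighborhood of $Z$ in $\Sigma$. Fix $t_1\in(d_0,\tau_0-d_0)$. We choose $r>0$ so small that
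\[
r<\e d_0,\qquad\gamma r<t_1-d_0,\qquad\dist(p,\Sigma\setminus\Sigma')>d_0+3r,
\]
and write $B=B_r(p)$. The radius will be decreased once more in Step 2.

\medskip\noindent
\emph{Step 2: estimates for $v_k$.} Any two points of $B\setminus\overline D$ can be joined outside $\overline D$ by going down, then horizontally, then up. As $h$ is continuous, the length of this path can be made to tend to 0 with $r$. Adding the segment from $z$ towards $p$, we see that, for small $r$, every point of $B\setminus\overline D$ is joined to $\R^N\setminus\overline\Omega$ by a polygonal path outside $\overline D$ of length less than $\tau_0-t_1$. By \eqref{below} and (W5), $V=0$ in $(B\setminus\overline D)\times(0,t_1)$.

Next, the speed of propagation in \eqref{Veq} is at most $1/\e$. By \eqref{source} and \eqref{eke}, it follows that $V=0$ in $B\times(0,d_0-\e r)$. Thus \eqref{small} gives
\begin{equation}\label{vest}
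\|v_k\|_{H^1(B\setminus\overline D)}\le e^{-k(t_1-o(1))},\qquad\|v_k\|_{H^1(B)}\le e^{-k(d_0-\e r-o(1))}.
\end{equation}

\medskip\noindent
\emph{Step 3: estimates for $w_k^0$.} Let $G_k$ be the positive decaying fundamental solution of $-\Delta+k^2$. Then $G_k(x)$ and $|\nabla G_k(x)|$ are both of the form $e^{-k(|x|+o(1))}$, locally uniformly in $x\ne0$. Since $w^0_k=k^2G_k*\chi$,
\[
-\nabla w_k^0(x)=k^2\int_\Sigma G_k(x-z')\,n(z')\,dS(z') .
\]
Put $q=p-2rm$ and $\hat e(x)=(x-q)/|x-q|$. For $x\in B$ we have $\hat e(x)\cdot m\ge\sqrt3/2$, and so $\hat e(x)\cdot n\ge1/2$ on $\Sigma'$. Moreover $\dist(x,\Sigma\setminus\Sigma')\ge\delta(x)+r$. Since the area of $\Sigma$ grows polynomially, the integral over $\Sigma\setminus\Sigma'$ is exponentially smaller than the integral over $\Sigma'$. Hence, uniformly in $B$,
\begin{equation}\label{w0est}
|\nabla w^0_k(x)|\le e^{-k(\delta(x)-o(1))},\qquad-\nabla w^0_k(x)\cdot \hat e(x)\ge e^{-k(\delta(x)+o(1))}.
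\end{equation}

\medskip\noindent
\emph{Step 4: proof of \eqref{visible}.} Let $\psi(x)=G_{\gamma k}(x-q)$, so that $\sigma_c\Delta\psi=k^2\psi$ in $B$ and $\nabla\psi=-|\nabla\psi|\hat e$. Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{r/2}(p)$. We test the equation
\[
-\dv(\sigma\nabla v_k)+k^2v_k=(\sigma_c-1)\dv(\chi_D\nabla w_k^0)
\]
with $\eta\psi$, and the equation for $\psi$ with $\eta v_k$. This yields
\begin{equation}\label{id}
\begin{split}
\int_D\eta\,\nabla w_k^0\cdot\nabla\psi={}&-\int_D\psi\,\nabla w^0_k\cdot\nabla\eta-\frac{\sigma_c}{\sigma_c-1}\int_B(\psi\nabla v_k-v_k\nabla\psi)\cdot\nabla\eta\\
&+\int_{B\setminus D}\nabla v_k\cdot\nabla(\eta\psi).
\end{split}
\end{equation}
By \eqref{w0est}, the integrand on the left is nonnegative for large $k$. Also $D\cap B_\rho(p)$ has positive measure for every $\rho>0$. Hence the left-hand side is at least $e^{-k(d_0+2\gamma r+o(1))}$.

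On the right-hand side, consider first $x=p+\xi\in D\cap\supp\nabla\eta$. Then $r/2\le|\xi|\le r$, and \eqref{cone} gives $m\cdot\xi\ge-2\e r$. Thus
\[
|x-q|^2=4r^2+4r\,m\cdot\xi+|\xi|^2\ge(4.25-8\e)r^2\ge(2.05\,r)^2 .
\]
By \eqref{eke}, \eqref{vest} and \eqref{w0est}, these points contribute at most $e^{-k(d_0-\e r+2.05\gamma r-o(1))}$. On $B\setminus D$ we have $|x-q|\ge r$, so by \eqref{vest} this set contributes at most $e^{-k(t_1+\gamma r-o(1))}$. Both $d_0-\e r+2.05\gamma r$ and $t_1+\gamma r$ exceed $d_0+2\gamma r$. So \eqref{id} fails for large $k$. This proves \eqref{visible}, and in particular $\tau_0<\infty$.

\medskip\noindent
\emph{Step 5: conclusion.} Put $d=\tau_0/2$. By \eqref{source} and \eqref{visible}, $V=0$ everywhere for $|t|<d$. Let $x\in\Sigma$ and $\rho=\dist(x,\overline D)$, so that $\rho\ge d$. In $B_\rho(x)\times\R$ the function $V$ solves the free wave equation. Hence it vanishes near $(x,t)$ for $|t|<d+\rho$, and $2d=\tau(x)\ge d+\rho$. Thus $\rho=d$.

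A point of $\overline D$ at distance $d$ from $x$ has $x$ as a nearest point of $\Sigma$, by \eqref{visible}. It therefore equals $x+dn(x)$. So $x+dn(x)\in\overline D$ for every $x\in\Sigma$, and consequently every point of $\Omega$ with $\delta=d$ lies in $\overline D$.

A point of $\Omega$ with $\delta>d$ lies vertically above a point of $\Omega$ with $\delta=d$, and hence belongs to $D$. Conversely, $\delta$ has no local minimum in $\Omega$, so \eqref{visible} gives $\delta>d$ in the open set $D$.
\end{proof}

\begin{corollary}\label{plane}
Let $\Sigma$ be a hyperplane and let $h$ be continuous. Suppose that, for every $k>0$, the bounded solution of
\[
\dv(\sigma\nabla W_k)=k^2W_k\ \text{ in }\Omega,\qquad W_k=1\ \text{ on }\Sigma
\]
has constant normal derivative on $\Sigma$. Then $\partial D$ is a hyperplane parallel to $\Sigma$.
\end{corollary}

\begin{proof}
The hypothesis does not involve $\sigma_m$, so we may take $\sigma_m=1$. Put $\beta_k=-\partial_nW_k\ge0$ and $c_k=k/(k+\beta_k)$. The function equal to $c_kW_k$ in $\Omega$ and to $1-(1-c_k)e^{-k\delta}$ outside is a bounded solution of the equation in \eqref{ell} in all of $\R^N$. It is therefore the function $w_k$ of problem \eqref{C}.

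Thus $w_k$ is constant on $\Sigma$ for every $k$. By the uniqueness of Laplace transforms \eqref{iso} holds, and so does \eqref{alpha}. Since $U^0$ is invariant under translations along $\Sigma$, the trace $V_\Sigma$ depends only on $t$. Hence $\tau$ is constant, and Theorem \ref{T5} applies.
\end{proof}

\section{Appendices}\label{s6}

\subsection{Proof of Lemma \ref{flux}}

Let $\varrho$ be the distance to $\partial E$. It is smooth on $\overline E\cap \overline{B_r(z)}$ for small $r$. Define smooth functions $A_0$, $A_1$ along the normals by
\[
2\nabla\varrho\cdot\nabla A_0+A_0\Delta\varrho=0,\qquad2\nabla\varrho\cdot\nabla A_1+A_1\Delta\varrho=\Delta A_0,
\]
with $A_0=1$ and $A_1=0$ on $\partial E$. Then
\[
A_0=\prod_j(1-\kappa_j\varrho)^{-1/2}=1+\frac H2\varrho+\Big(\frac Q4+\frac{H^2}8\Big)\varrho^2+O(\varrho^3).
\]
On $\partial E$ we have $\Delta\varrho=-H$, and hence
\[
\partial_nA_0=\frac H2,\qquad\partial_nA_1=\frac12\Delta A_0=\frac Q4-\frac{H^2}8 .
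\]
The remainder $\Phi=W_k-e^{-k\varrho}(A_0+k^{-1}A_1)$ is uniformly bounded and vanishes on $\partial E$. It satisfies $(\Delta-k^2)\Phi=-k^{-1}e^{-k\varrho}\Delta A_1$. The maximum principle in $E\cap B_r(z)$ gives
\[
|\Phi(x)|\le Ck^{-3}+Ce^{-kr/\sqrt N}\sum_{i=1}^N\cosh k(x_i-z_i).
\]
So $\Phi=O(k^{-3})$ and $\Delta\Phi=O(k^{-1})$ in $E\cap B_{1/k}(z)$. The boundary gradient estimate at scale $1/k$ gives $\nabla\Phi(z)=O(k^{-2})$, which proves the lemma. \qed

\subsection{Results quoted on wave front sets and the wave equation}

Here $Y$ is a distribution and $\Box=\partial_t^2-\Delta$. Covectors at $(x,t)$ are written $(\xi,s)$.

\begin{itemize}
\item[(W1)] \cite[Theorems 8.2.4 and 8.5.1]{H1} Let $F$ be an analytic map whose transposed differential annihilates no element of $\WF_A(Y)$. Then $F^*Y$ is defined and $\WF_A(F^*Y)\subset F^*\WF_A(Y)$. The same holds for $\WF$. We use this for restrictions to hypersurfaces and for the projection $(x,t)\mapsto t$.

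\item[(W2)] \cite[Sections 8.3 and 8.6]{H1} Every element of $\WF(Y)\setminus\WF(\Box Y)$ satisfies $|\xi|=|s|$. It propagates within $\WF(Y)$, with constant covector, along the line $dx/dt=-\xi/s$ as long as it does not meet $\WF(\Box Y)$. The same holds for $\WF_A$.

\item[(W3)] \cite[Theorem 8.5.6]{H1} On an analytic manifold, let $\varphi$ be a real $C^2$ function with $d\varphi(p)\ne0$. If $p\in\supp Y$ and $Y=0$ in $\{\varphi<\varphi(p)\}$ near $p$, then $(p,\pm d\varphi(p))\in\WF_A(Y)$.

\item[(W4)] (Melrose and Sj\"ostrand \cite{MS}; see \cite[Definition 24.3.7 and Theorem 24.5.3]{H3}.) Let $X\subset\R^N$ be a closed smooth domain. Let $Y$ be an extendible distribution with $\Box Y=0$ in the interior of $X\times\R$, and let $Y_0$ be its boundary value. Denote by $\WF_b(Y)$ the wave front set up to the boundary. It equals $\WF(Y)$ in the interior, and it is empty wherever $Y$ is smooth up to the boundary. Each point of $\WF_b(Y)\setminus\WF(Y_0)$ lies on a generalized ray contained in $\WF_b(Y)$, and this ray can be continued in both directions as long as it does not meet $\WF(Y_0)$.

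A generalized ray has unit speed and is straight in the interior. At a transversal hit it is reflected specularly. At a tangential contact its acceleration is a nonnegative multiple of the normal pointing into $X$. At the boundary, a point of the ray is identified with the tangential part of its covector.

\item[(W5)] (The global Holmgren theorem; see \cite{J} and \cite[Section 8.6]{H1}.) Let $\Box Y=0$ in $O\times\R$, with $O$ open, and let $Y$ vanish near $\{x^0\}\times(-T,T)$. If $x$ is joined to $x^0$ by a polygonal path in $O$ of length $\ell<T$, then $Y$ vanishes near $\{x\}\times(-T+\ell,T-\ell)$.
\end{itemize}

\end{document}
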